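\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Vlasov-Poisson in convex domains]{A short proof of global existence for the Vlasov-Poisson system in bounded convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hwang and Vel\'azquez on global classical solutions of the Vlasov-Poisson system in a bounded convex domain with a specularly reflecting wall. The bound on the velocities comes from testing the equation with one explicit function of time, position and speed.
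\end{abstract}
\maketitle

\section{Introduction}

This paper concerns classical solutions of the Vlasov-Poisson system for particles confined to a bounded convex domain $\Omega\subset\R^3$ by a reflecting wall:
\begin{align}
f_t+v\cdot\nabla_xf+\nabla_x\phi\cdot\nabla_vf&=0, && x\in\Omega,\ v\in\R^3,\ t>0,\label{V}\\
\Delta\phi=\rho&\equiv\int_{\R^3}f\,dv, && x\in\Omega,\ t>0,\label{P}\\
\frac{\partial\phi}{\partial n}(t,x)&=h(x), && x\in\partial\Omega,\ t>0,\label{N}\\
f(0,x,v)&=f_0(x,v), && x\in\Omega,\ v\in\R^3,\label{I}\\
f(t,x,v)&=f(t,x,v^*), && x\in\partial\Omega,\ v\in\R^3,\ t>0.\label{S}
\end{align}
The boundary is of class $C^5$, its outer unit normal is $n=n(x)$, and $v^*=v-2(v\cdot n)n$. The unknowns are the particle distribution $f$ and the potential $\phi$. We normalize $\phi$ to have mean zero in $\Omega$ and write $E=\nabla_x\phi$. The data satisfy
\begin{equation}
f_0\ge0,\qquad h>0,\qquad \iint_{\Omega\times\R^3}f_0\,dx\,dv=\int_{\partial\Omega}h\,dS.\label{data}
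\end{equation}

In the whole space, global existence is due to Pfaffelmoser \cite{Pf}, whose argument was simplified by Schaeffer \cite{Sch}, and to Lions and Perthame \cite{LP}. A wall brings in the singular set
\[
\Gamma=\{(x,v)\in\partial\Omega\times\R^3:\ v\cdot n(x)=0\},
\]
near which particles bounce arbitrarily often and regularity can be lost \cite{G95}. The half space was treated in \cite{G94} and \cite{HV09}, and the regularity theory in convex domains was begun in \cite{H}. Hwang and Vel\'azquez \cite{HV} proved that (\ref{V})--(\ref{S}) has a unique global classical solution for compactly supported data that are flat near $\Gamma$. The Dirichlet condition for $\phi$ was considered later in \cite{HJV}.

The central step is a bound for $Q(t)$, the largest speed of a particle up to time $t$. In \cite{HV} it comes from Pfaffelmoser's decomposition into good, bad and ugly sets. This requires a separation estimate for pairs of bouncing characteristics, with cases according to the number of bounces and the direction of the relative velocity. Cesbron and Iacobelli \cite{CI} dispensed with boundary coordinates and treated uniformly convex $C^{2,1}$ domains, again by an argument of Pfaffelmoser's type. Recently Wang \cite{W1} and Wu \cite{Wu} took another route, through a bound for $\rho$ in $L^2_{t,x}$. Wu deduces from it a bound for $Q$ under specular reflection; he works with the Dirichlet condition and remarks that his density estimates extend to the Neumann one. That deduction is brief, but it rests on a version with boundary of Serre's compensated integrability theorem \cite{Se}, and hence on optimal transport or the Monge-Amp\`ere equation.

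Our purpose is to prove the theorem of \cite{HV} using only calculus, basic facts about ordinary differential equations, and the classical estimates for the Neumann problem. The idea is to compare speeds, which reflection preserves, instead of velocities. Only the fastest particles can increase $Q$. During a time $Q^{-2}$, such a particle stays close to one of two planes moving with speed $Q+1$. These planes outrun every particle, so no particle crosses either of them twice, however often it bounces. One integration by parts turns this into a bound for the field along the fast particle (Lemma \ref{flux}). No pair of characteristics is ever compared. In addition, a cutoff in the Poisson equation lets us construct the solution on $[0,T]$ in one step, with no restarting of local solutions.

Several ingredients are borrowed. Integrating the field along a characteristic over a short time, and cutting the Coulomb kernel at a radius that depends on the velocity, go back to \cite{Pf,Sch}. Our test function is a multiplier of Morawetz type, like those in the moment lemmas of \cite{LP2}. Its closest relative known to us is the passage lemma of Wang \cite{W2} in the whole space, whose multiplier contains the relative velocity and would therefore jump at a bounce. The Velocity Lemma is due to Guo \cite{G94,G95}; we combine the version in \cite{HV}, which needs only a $C^{1/2}$ field, with the use of a defining function as in \cite{G10,CI}. The linear theory and the convergence of the iterates follow the usual lines of \cite{G94,H} and \cite{B,R}, and are proved here in full.

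The paper is arranged as follows. Section 2 fixes the notation and states the theorem. Section 3 introduces the truncated problem and an iteration for it. Section 4 solves the linear problem, and Section 5 shows that the iteration converges. Section 6 contains the energy estimate. In Section 7, which holds the new argument, we bound $Q(t)$ and remove the truncation.

\section{Notation and statement of the theorem}

\subsection{A concave defining function}

The distance to $\partial\Omega$ is concave on $\bar\Omega$, being the infimum of the distances to the supporting planes, and it is $C^5$ near $\partial\Omega$ (cf.\ \cite[Lemma 14.16]{GT}). Compose it with a smooth, concave, nondecreasing function that equals the identity near $0$ and is constant beyond a small positive value. We obtain $d\in C^3(\bar\Omega)$ with
\begin{equation}
\nabla^2d\le0,\quad \dist(\cdot,\partial\Omega)\le Cd\quad\text{in }\bar\Omega,\qquad d=0,\quad\nabla d=-n\quad\text{on }\partial\Omega.\label{d}
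\end{equation}
We also extend $h$ to a positive $C^1$ function on $\bar\Omega$.

We write $D_T=[0,T]\times\bar\Omega\times\R^3$, and $\iint$ for the integral over $\Omega\times\R^3$. The subscript in $C_0^1$ and $C_0^{1,\mu}$ indicates compact support; the support may meet the boundary.

\subsection{Compatibility and flatness conditions}

Let $E_0$ be the field determined by $f_0$ through (\ref{P}), (\ref{N}), and let $f_1=-v\cdot\nabla_xf_0-E_0\cdot\nabla_vf_0$. The compatibility conditions are
\begin{equation}
f_0(x,v)=f_0(x,v^*),\qquad f_1(x,v)=f_1(x,v^*),\qquad(x,v)\in\partial\Omega\times\R^3.\label{comp}
\end{equation}
They express (\ref{S}) and its time derivative at $t=0$, so they are necessary for the existence of a solution that is $C^1$ up to the boundary. On a flat wall they reduce to the formulas imposed in \cite[Section 2.2]{HV}. On a curved wall the second one also contains curvature terms when it is written in components.

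The flatness condition is that, for some $\delta_0>0$,
\begin{equation}
f_0\ \text{is constant on}\ \{(x,v):\ \dist((x,v),\Gamma)\le\delta_0\}.\label{flat}
\end{equation}
Since $\Gamma$ is unbounded, the constant is zero when $f_0$ has compact support.

\subsection{The global existence theorem}

\begin{theorem}[Hwang and Vel\'azquez]\label{main}
Let $\Omega\subset\R^3$ be a bounded convex domain with $C^5$ boundary, and let $0<\mu<1$. Assume that $f_0\in C_0^{1,\mu}(\bar\Omega\times\R^3)$ and $h\in C^{2,\mu}(\partial\Omega)$ satisfy (\ref{data}), (\ref{comp}) and (\ref{flat}). Then (\ref{V})--(\ref{S}) has a solution for $0\le t<\infty$ such that, for all $T>0$ and $0<\lambda<\mu$,
\[
f\in C_0^{1,\mu}(D_T),\qquad\phi\in C([0,T];C^{3,\lambda}(\bar\Omega))\cap C^1([0,T];C^{2,\lambda}(\bar\Omega)).
\]
On each interval $[0,T]$ it is the only solution with $f\in C_0^1(D_T)$.
\end{theorem}

\begin{remark}
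Uniform convexity is not assumed. The regularity of $f$ is slightly better than that stated in \cite{HV}: it is joint in $(t,x,v)$, and no H\"older exponent is lost.
\end{remark}

\section{Truncation and iterative procedure}

For $\rho\in C(\bar\Omega)$, let $\phi[\rho]$ be the weak solution with mean zero of
\begin{equation}
\Delta\phi=\rho+\frac1{|\Omega|}\Big(\int_{\partial\Omega}h\,dS-\int_\Omega\rho\,dx\Big)\quad\text{in }\Omega,\qquad\frac{\partial\phi}{\partial n}=h\quad\text{on }\partial\Omega,\label{Pmod}
\end{equation}
and let $E[\rho]=\nabla\phi[\rho]$. The added constant makes the problem solvable for every $\rho$. It vanishes when $\rho$ has the same mass as $f_0$.

Fix $T>0$, and fix $L$ so large that $|v|\le L$ on $\supp f_0$. Given a field $E$, the \emph{linear problem} is
\begin{equation}
f_t+v\cdot\nabla_xf+E\cdot\nabla_vf=0\quad\text{in }D_T,\qquad\text{with (\ref{I}) and (\ref{S})}.\label{lin}
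\end{equation}
The \emph{truncated problem} is (\ref{lin}) with $E=E[\rho_f]$, where
\[
\rho_g(t,x)\equiv\int_{|v|\le L}g(t,x,v)\,dv.
\]
To solve it we set $f^0(t,x,v)=f_0(x,v)$ and let $f^{k+1}$ be the solution of (\ref{lin}) with $E=E[\rho_{f^k}]$. Thanks to the cutoff, the densities $\rho_{f^k}$ will be bounded on all of $[0,T]$, uniformly in $k$.

\section{The linear problem}

We call a field $E$ \emph{admissible} if it is Lipschitz on $[0,T]\times\bar\Omega$ and
\[
\sup_t\|E(t)\|_{C^{1,\mu}(\bar\Omega)}<\infty,\qquad E(0)=E_0,\qquad E\cdot n=h\ \text{ on }\partial\Omega.
\]
By interpolation, $\nabla_xE$ is then continuous in $(t,x)$. A \emph{characteristic} is a curve $(X(s),V(s))$ with $X$ continuous, which solves $\dot X=V$, $\dot V=E(s,X)$ while $X\in\Omega$, and whose velocity jumps from $V$ to $V^*$ when $X\in\partial\Omega$. At a bounce we regard both $(X,V)$ and $(X,V^*)$ as points of the curve, in this order. Bounces preserve the speed, so
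\begin{equation}
\big||V(s_1)|-|V(s_0)|\big|\le\int_{s_0}^{s_1}|E(s,X(s))|\,ds,\qquad s_0\le s_1.\label{speed}
\end{equation}

\begin{theorem}\label{linear}
Let the data be as in Theorem \ref{main}, and let $E$ be admissible with $\sup_t\|E(t)\|_{C^{1/2}(\bar\Omega)}\le A$. Then (\ref{lin}) has exactly one $C^1$ solution $f$. It belongs to $C_0^{1,\mu}(D_T)$ and satisfies $0\le f\le\|f_0\|_\infty$. Moreover $|v|\le C$ on $\supp f$, and
\begin{equation}
\|\nabla_{x,v}f(t)\|_\infty\le C\exp\int_0^t\|\nabla_xE(s)\|_\infty\,ds,\label{grad}
\end{equation}
where $C$ depends only on $A$, $T$, $\Omega$, $h$ and $f_0$.
\end{theorem}

\subsection{The Velocity Lemma}

Define
\[
\alpha(x,v)=\tfrac12\big(v\cdot\nabla d(x)\big)^2+F(x,v)\,d(x),\qquad F(x,v)=h(x)-v\cdot\nabla^2d(x)\,v.
\]
By (\ref{d}) we have $F\ge\min h>0$. Thus $\alpha$ is continuous and nonnegative, vanishes exactly on $\Gamma$, and is unchanged by a bounce.

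\begin{lemma}\label{velocity}
Let $E$ be as in Theorem \ref{linear}, and let $(t,x,v)\in D_T$ with $(x,v)\notin\Gamma$ and $|v|\le R$. The characteristic through $(x,v)$ at time $t$ exists on all of $[0,T]$, has at most $1+C\alpha(x,v)^{-1/2}$ bounces, and satisfies
\[
|V|\le R+AT,\qquad C^{-1}\alpha(x,v)\le\alpha(X,V)\le C\alpha(x,v).
\]
Here $C$ depends only on $R$, $A$, $T$, $\Omega$ and $h$.
\end{lemma}

\begin{proof}
The bound for $|V|$ follows from (\ref{speed}). Let $\eta=d(X)$, so that $\alpha=\frac12\dot\eta^2+F\eta$ along the curve. Between bounces $\ddot\eta=-F+h+E\cdot\nabla d$, and therefore
\[
\dot\alpha=\dot\eta\,(h+E\cdot\nabla d)+\eta\,\dot F.
\]
The function $h+E\cdot\nabla d$ vanishes on $\partial\Omega$ and is bounded in $C^{1/2}$, so its modulus is at most $C\eta^{1/2}$. Also $|\dot F|\le C$. Hence $|\dot\alpha|\le C\alpha$, which gives the bounds for $\alpha$ as long as the curve exists. In particular it meets the wall transversally, with $|\dot\eta|=\sqrt{2\alpha}$. Between consecutive bounces $\dot\eta$ changes sign and $|\ddot\eta|\le C$, so the bounces are at least $C^{-1}\alpha(x,v)^{1/2}$ apart in time. This bounds their number and allows the curve to be continued to $[0,T]$.
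\end{proof}

\subsection{Solution of the linear problem}

\begin{proof}[\textbf{Proof of Theorem \ref{linear}}]
\emph{Step 1: the formula.} A $C^1$ solution is constant along characteristics. Off $\Gamma$ it is therefore given by
\[
f(t,x,v)=f_0(X(0),V(0)),
\]
where $(X,V)$ passes through $(x,v)$ at time $t$. This proves uniqueness. Conversely, define $f$ by this formula off $\Gamma$ and by $f=0$ on $\Gamma$. By (\ref{comp}), a bounce at time $0$ causes no ambiguity. Clearly (\ref{I}), (\ref{S}) and $0\le f\le\|f_0\|_\infty$ hold.

Since $\supp f_0$ is compact and disjoint from $\Gamma$, Lemma \ref{velocity} gives $|v|\le C$ and $\alpha\ge1/C$ on $\supp f$. Applying it once more, we see that every characteristic meeting $\supp f$ has
\begin{equation}
|V|\le C,\qquad\text{at most $C$ bounces},\qquad|V\cdot n|\ge1/C\ \text{ at each bounce}.\label{unif}
\end{equation}

\emph{Step 2: regularity.} Extend $E$ and $f_0$ to all values of their arguments, keeping their regularity. For $p=(t,x,v)$, let $s\mapsto\Phi(s;p)$ be the solution of $\dot X=V$, $\dot V=E(s,X)$, without reflection, that equals $(x,v)$ at time $t$. By the usual theorem on dependence on initial data, $\Phi$ is locally $C^{1,\mu}$ in $(s,p)$.

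Call $p\in D_T$ regular if $f$ agrees near $p$ with a $C^{1,\mu}$ function. The regular points form a relatively open set containing $[0,T]\times\Gamma$. If some point were not regular, its characteristic would contain a first such point $p_0=(t_0,x_0,v_0)$. We show that this is impossible. Below, $p=(t,x,v)\in D_T$ is close to $p_0$, and $q^*$ denotes a boundary point $q$ with its velocity reflected.

Suppose first that $x_0\in\Omega$, or that $x_0\in\partial\Omega$ and $v_0\cdot n>0$. Take $t_1$ slightly smaller than $t_0$, or $t_1=0$ if $t_0=0$. The characteristic through $p$ has no bounce in $(t_1,t)$, so $f(p)=f(t_1,\Phi(t_1;p))$. Since $f(t_1,\cdot)$ is $C^{1,\mu}$ near $\Phi(t_1;p_0)$, the point $p_0$ is regular.

Suppose next that $x_0\in\partial\Omega$ and $v_0\cdot n<0$. By the implicit function theorem, $\Phi(\cdot\,;p)$ crosses the wall at a unique time $\tau(p)\le t$ near $t_0$, and
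\[
b(p)=\big(\tau(p),\Phi(\tau(p);p)\big)
\]
is a $C^{1,\mu}$ function of $p$. If $t_0>0$, then $f(p)=f(b(p)^*)$. As $p_0^*$ precedes $p_0$, it is regular, and so is $p_0$.

If $t_0=0$, put $g(p)=f_0(\Phi(0;p))$. Then $f(p)=g(p)=g(b(p))$ where $\tau(p)\le0$, and $f(p)=g(b(p)^*)$ where $\tau(p)>0$. In other words,
\[
f=g+\big(m\,\mathbf 1_{\{t>0\}}\big)\circ b,\qquad m(q)=g(q^*)-g(q),\quad q\in\R\times\partial\Omega\times\R^3.
\]
At $t=0$ we have $g=f_0$ and $g_t=f_1$, so (\ref{comp}) says that $m=m_t=0$ there. Thus $m$ vanishes on $\{t=0\}$ together with all its first derivatives. It follows that $m\,\mathbf 1_{\{t>0\}}$ is locally $C^{1,\mu}$, and again $p_0$ is regular.

Hence $f\in C_0^{1,\mu}(D_T)$. Being constant along characteristics, it solves (\ref{lin}).

\emph{Step 3: the gradient bound.} We follow $|\nabla_{x,v}f|$ along a characteristic meeting $\supp f$. By the linearized characteristic equations, between bounces it grows at most by the factor $\exp\int(1+\|\nabla_xE\|_\infty)\,ds$. At a bounce from $q^*$ to $q$, differentiate (\ref{S}) in $t$, in $v$, and in the directions tangent to $\partial\Omega$. The corresponding derivatives of $f$ at $q$ are bounded by
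\[
C\big(|f_t|+|\nabla_{x,v}f|\big)(q^*)\le C|\nabla_{x,v}f(q^*)|,
\]
where we used (\ref{lin}). The same equation expresses $(v\cdot n)\,\partial_nf(q)$ in terms of these derivatives. By (\ref{unif}), each of the at most $C$ bounces therefore multiplies $|\nabla_{x,v}f|$ by at most $C$. This proves (\ref{grad}).
\end{proof}

\section{On the convergence of the iterates}

\subsection{Estimates for the Neumann problem}

We quote the following classical facts.

\begin{proposition}\label{neumann}
We have $\phi[0]\in C^{3,\mu}(\bar\Omega)$, and for $0<\lambda<1$
\begin{equation}
\|\phi[\rho]-\phi[0]\|_{C^{j+2,\lambda}(\bar\Omega)}\le C_\lambda\|\rho\|_{C^{j,\lambda}(\bar\Omega)},\qquad j=0,1.\label{schauder}
\end{equation}
Moreover, with $G$ the Neumann Green function of $\Omega$,
\begin{equation}
\phi[\rho](x)=\phi[0](x)+\int_\Omega G(x,y)\rho(y)\,dy,\qquad|\nabla_x^jG(x,y)|\le\frac C{|x-y|^{1+j}}\label{green}
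\end{equation}
for $j=0,1,2$.
\end{proposition}

For the Schauder estimates see \cite{ADN} and \cite[Section 6.7]{GT}. For the bound on $G$ itself see, for instance, \cite{CK}. The bounds on its derivatives follow from the local Schauder estimates in $\Omega\cap B(x,|x-y|/2)$, where $G(\cdot,y)$ has constant Laplacian and zero Neumann data.

\begin{lemma}\label{field}
For continuous densities $\rho$ and $\tilde\rho$,
\begin{equation}
\|E[\rho]-E[\tilde\rho]\|_\infty\le C\|\rho-\tilde\rho\|_\infty.\label{Ediff}
\end{equation}
If $\rho$ is Lipschitz on $[0,T]\times\bar\Omega$, $|\rho|\le M$ and $\rho(0)=\int f_0\,dv$, then $E=E[\rho]$ is admissible and
\begin{equation}
\|E(t)\|_{C^{1/2}}\le C,\qquad\|\nabla_xE(t)\|_\infty\le C\log\big(2+\|\nabla_x\rho(t)\|_\infty\big),\label{Elog}
\end{equation}
with $C$ depending only on $M$, $\Omega$ and $h$.
\end{lemma}

\begin{proof}
Estimate (\ref{Ediff}) is immediate from (\ref{green}), and together with (\ref{schauder}) it gives admissibility. Now fix $t$. For $r=|x-x'|$, split the integral in (\ref{green}) at $|x-y|=2r$ to get
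\[
|E(x)-E(x')|\le Cr+Cr\int_{\Omega\cap\{|x-y|\ge2r\}}\frac{dy}{|x-y|^3}\le Cr^{1/2}.
\]
Adding a constant to $\rho$ does not change $E$. To compute $\nabla E$ at a point $x$ we may thus assume that $\rho(x)=0$ and $|\rho|\le2M$. In a difference quotient with step $r$, the ball $|x-y|<2r$ then contributes $O(r)$, and dominated convergence applies outside it. Hence
\[
|\nabla E(x)|\le C+C\int_\Omega\frac{\min\{2M,\|\nabla\rho\|_\infty|x-y|\}}{|x-y|^3}\,dy\le C\log\big(2+\|\nabla\rho\|_\infty\big).\qedhere
\]
\end{proof}

\subsection{The iterates converge to the solution of the truncated problem}

\begin{proposition}\label{trunc}
Under the assumptions of Theorem \ref{main}, the truncated problem has exactly one $C^1$ solution. It is nonnegative and belongs to $C_0^{1,\mu}(D_T)$.
\end{proposition}

\begin{proof}
Here the constants may depend on $T$ and $L$. Let $\mathcal X$ be the set of Lipschitz functions $g$ on $D_T$ with $g(0)=f_0$ and $0\le g\le\|f_0\|_\infty$. For $g\in\mathcal X$ we have $|\rho_g|\le\frac43\pi L^3\|f_0\|_\infty$. By Lemma \ref{field}, Theorem \ref{linear} applies to $E[\rho_g]$ with $A$ independent of $g$. Call the solution $Sg$. Then $Sg\in\mathcal X$, and the iterates $f^{k+1}=Sf^k$ are well defined.

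Put $\ell_k(t)=\log(2+\|\nabla_{x,v}f^k(t)\|_\infty)$. By (\ref{grad}) and (\ref{Elog}),
\[
\ell_0\le C,\qquad\ell_{k+1}(t)\le C+C\int_0^t\ell_k(s)\,ds,
\]
so $\ell_k(t)\le Ce^{Ct}$ by induction. The speeds on $\supp f^k$ and the fields are bounded uniformly in $k$, so (\ref{lin}) bounds $f^k_t$ as well. Thus the $f^k$ are uniformly Lipschitz.

For $g,\tilde g\in\mathcal X$, the difference $Sg-S\tilde g$ vanishes at $t=0$ and satisfies (\ref{S}). Its derivative along the characteristics of $E[\rho_{\tilde g}]$ is $(E[\rho_{\tilde g}]-E[\rho_g])\cdot\nabla_vSg$. By (\ref{Ediff}),
\begin{equation}
\|(Sg-S\tilde g)(t)\|_\infty\le C\|\nabla_vSg\|_\infty\int_0^t\|(g-\tilde g)(s)\|_\infty\,ds.\label{contr}
\end{equation}
It follows that $\|f^{k+1}-f^k\|_\infty\le C(CT)^k/k!$, so $f^k$ converges uniformly to some $f\in\mathcal X$. Taking $g=f^k$ and $\tilde g=f$ in (\ref{contr}) gives $f=Sf$. So $f$ solves the truncated problem, and $f\in C_0^{1,\mu}(D_T)$ by Theorem \ref{linear}.

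The field of any other $C^1$ solution $\tilde f$ is admissible, so Theorem \ref{linear} gives $\tilde f\in\mathcal X$ and $\tilde f=S\tilde f$. Then $\tilde f=f$ by (\ref{contr}) and Gronwall's inequality.
\end{proof}

\section{Energy estimate and a first bound for the field}

The wall makes no contribution when the equation is tested with a function that depends on the velocity only through the speed.

\begin{lemma}\label{test}
Let $E$ be continuous, and let $f\in C_0^1(D_T)$ solve (\ref{lin}) and vanish for $|v|\ge R$, $s_0\le s\le s_1$. Let $\psi=\psi(s,x,|v|)$ be Lipschitz on $[s_0,s_1]\times\bar\Omega\times\{|v|\le R\}$. Then
\begin{equation}
\iint\psi f\,dx\,dv\,\Big|_{s_0}^{s_1}=\int_{s_0}^{s_1}\!\!\iint f\,\big(\partial_s+v\cdot\nabla_x+E\cdot\nabla_v\big)\psi\,dx\,dv\,ds.\label{id}
\end{equation}
\end{lemma}

\begin{proof}
Apply the divergence theorem to the vector field $\psi f\,(1,v,E)$. The flux through the wall at $(s,x)$ is $\int(v\cdot n)\psi f\,dv$. It vanishes because the integrand is odd under the isometry $v\mapsto v^*$.
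\end{proof}

For a nonnegative $f\in C_0^1(D_T)$ we define
\[
Q(t)=\max\Big\{3,\ \sup\{|v|:\ f(s,x,v)>0\text{ for some }s\le t,\ x\in\Omega\}\Big\}.
\]
From now on, constants depend only on $\Omega$, $h$, $\|f_0\|_\infty$ and $Q(0)$. In particular they are independent of $T$ and $L$.

\begin{proposition}\label{energy}
Let $f\in C_0^1(D_T)$ be a nonnegative solution of (\ref{V})--(\ref{S}). Then, for $0\le t\le T$,
\begin{equation}
f\le\|f_0\|_\infty,\qquad\iint(1+|v|)^2f\,dx\,dv\le C,\qquad\|E(t)\|_\infty\le CQ(t)^2.\label{basic}
\end{equation}
\end{proposition}

\begin{proof}
The field is admissible by Lemma \ref{field}, so Lemma \ref{velocity} provides the characteristics. The first bound holds because $f$ is constant along them. Taking $\psi=1$ in (\ref{id}) shows that the mass is conserved. By (\ref{green}), $\phi\in C^1([0,T];C^1(\bar\Omega))$, and $\phi_t$ is a weak solution of $\Delta\phi_t=\rho_t$ with zero Neumann data. Taking $\psi=\frac12|v|^2-\phi$, we get
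\[
\frac d{dt}\iint\frac{|v|^2}2f\,dx\,dv=\int_\Omega\phi\,\rho_t\,dx=-\frac d{dt}\int_\Omega\frac{|E|^2}2\,dx,
\]
and the second bound follows. Finally, (\ref{green}) gives
\begin{equation}
|E(t,y)|\le C+C\iint\frac{f(t,x,v)}{|x-y|^2}\,dx\,dv.\label{coulomb}
\end{equation}
Split this integral at $|x-y|=1/Q(t)$. Using $\rho\le CQ(t)^3$ inside and the mass outside, we obtain the third bound.
\end{proof}

\section{The moving plane argument: global bound for $Q(t)$}

\begin{theorem}\label{Qbound}
Let $f\in C_0^1(D_T)$ be a nonnegative solution of (\ref{V})--(\ref{S}). There is a constant $C_*$, depending only on $\Omega$, $h$, $\|f_0\|_\infty$ and $Q(0)$, such that
\[
\log\log Q(t)\le C_*(1+t),\qquad0\le t\le T.
\]
\end{theorem}

\subsection{The field along a fast characteristic}

Fix $t\in(0,T]$ and write
\[
Q=Q(t),\qquad t'=\max\{0,\,t-Q^{-2}\},\qquad I=[t',t].
\]
By (\ref{basic}), $|E|\le CQ^2$ on $I$, and so
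\begin{equation}
\int_I\|E(s)\|_\infty\,ds\le C.\label{rough}
\end{equation}
We shall improve this by a factor $Q^{-1}\log Q$ along the fastest characteristics. The first lemma contains all the geometry that is needed.

\begin{lemma}\label{straight}
There is a constant $B>0$ with the following property. If a characteristic satisfies $Q-1\le\max_I|V|\le Q$, then $I$ is the union of at most two intervals, on each of which $e\cdot V\ge Q-B$ almost everywhere for some fixed unit vector $e$.
\end{lemma}

\begin{proof}
By (\ref{speed}) and (\ref{rough}), $|V|\ge Q-C$ on $I$. It is therefore enough to divide $I$ so that $V$ oscillates by at most $C$ inside each piece; we then take $e$ in the direction of one of its values. If there is at most one bounce, we cut $I$ there and use (\ref{rough}).

If there are two or more bounces, no cut is needed. Set
\[
a=V\cdot\nabla d(X),\qquad W=V-a\,\nabla d(X).
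\]
A bounce changes neither $|a|$ nor $W$, and between bounces $|\dot a|+|\dot W|\le C(|V|^2+|E|)\le CQ^2$. Thus $|a|$ and $W$ oscillate by at most $C$ on $I$. Since $a=\frac d{ds}d(X)$, Rolle's theorem shows that $a$ vanishes somewhere between two consecutive bounces. Hence $|a|\le C$ on $I$, and $V=W+a\nabla d(X)$ oscillates by at most $C$.
\end{proof}

The second lemma is the main estimate. The curve in it need not be a characteristic.

\begin{lemma}\label{flux}
Let $J=[s_0,s_1]\subset I$, let $e$ be a unit vector, and let $X:J\to\bar\Omega$ be a Lipschitz curve with $e\cdot\dot X\ge Q-B$ almost everywhere. Then
\[
\int_J|E(s,X(s))|\,ds\le C\,\frac{\log Q}Q.
\]
\end{lemma}

\begin{proof}
For $s\in J$, $x\in\bar\Omega$ and $|v|\le Q$, define
\[
u(s,x)=e\cdot(X(s)-x)+(B+1)(s-s_0),\qquad\eps(v)=\frac Q{(1+|v|)^2\,(Q+1-|v|)}.
\]
We test the Vlasov equation with
\[
\psi=(1+|v|)^2\arctan\frac u\eps,
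\]
which depends on $v$ only through $|v|$. The plane $\{u=0\}$ outruns all the particles, in the sense that $(\partial_s+v\cdot\nabla_x)u\ge Q+1-|v|$. Therefore
\[
(\partial_s+v\cdot\nabla_x)\psi\ge\frac{(1+|v|)^2\,\eps\,(Q+1-|v|)}{\eps^2+u^2}=\frac Q{\eps^2+u^2}.
\]
Moreover $|\nabla_v\log\eps|\le3$ and
\[
\nabla_v\arctan\frac u\eps=-\frac{\eps u}{\eps^2+u^2}\,\nabla_v\log\eps,
\]
so that $|\psi|+|\nabla_v\psi|\le C(1+|v|)^2$. Now (\ref{id}), (\ref{basic}) and (\ref{rough}) give
\begin{equation}
Q\int_J\iint\frac f{\eps^2+u^2}\,dx\,dv\,ds\le C+C\int_J\|E(s)\|_\infty\,ds\le C.\label{key}
\end{equation}

We split the integral in (\ref{coulomb}) at $|x-X(s)|=\eps(v)$. Since $Q\ge3$, we have $\eps\ge Q(Q+1)^{-3}\ge\frac13Q^{-2}$, and hence $s-s_0\le3\eps$. Where $|x-X(s)|\ge\eps$, it follows that $\eps^2+u^2\le C|x-X(s)|^2$. Thus (\ref{key}) yields
\[
\int_J\iint_{|x-X(s)|\ge\eps}\frac f{|x-X(s)|^2}\,dx\,dv\,ds\le\frac CQ.
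\]
In the remaining region we integrate first in $x$. For each $s\in J$,
\begin{align*}
\iint_{|x-X(s)|<\eps}\frac f{|x-X(s)|^2}\,dx\,dv&\le4\pi\|f_0\|_\infty\int_{|v|\le Q}\eps(v)\,dv\\
&\le CQ\int_0^Q\frac{dr}{Q+1-r}\le CQ\log Q.
\end{align*}
Since $|J|\le Q^{-2}$, the lemma follows from (\ref{coulomb}).
\end{proof}

\subsection{End of the proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Qbound}}]
Consider a characteristic on which $f>0$. It satisfies $|V(t')|\le Q(t')$, and $|V|\le Q$ on $I$. Either $\max_I|V|<Q-1$, or Lemmas \ref{straight} and \ref{flux} apply, and then (\ref{speed}) gives $\max_I|V|\le Q(t')+CQ^{-1}\log Q$. Taking the supremum over these characteristics, we find
\[
Q-Q(t')\le C\,\frac{\log Q}Q.
\]
In particular $Q\le Q(t')+C$. As $Q(t')\ge3$, this implies $Q\log Q\le CQ(t')\log Q(t')$. By the mean value theorem,
\begin{equation}
\log\log Q(t)-\log\log Q(t')\le\frac{Q-Q(t')}{Q(t')\log Q(t')}\le\frac C{Q(t)^2}.\label{step}
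\end{equation}
Now put $t_0=t$ and $t_{j+1}=\max\{0,\,t_j-Q(t_j)^{-2}\}$. Since $Q(t_j)\le Q(t)$, this sequence reaches $0$ in finitely many steps. Every step but the last has length $Q(t_j)^{-2}$, so these numbers, the last included, add up to at most $t+1$. Summing (\ref{step}) over the steps gives
\[
\log\log Q(t)\le\log\log Q(0)+C(1+t).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
The numbers $Q(0)$ and $C_*$ are determined by the data. Given $T$, choose $L>Q(0)$ with $\log\log L>C_*(1+T)$, and let $f$ be the solution of the truncated problem from Proposition \ref{trunc}. Its mass is conserved, by (\ref{id}) with $\psi=1$. Its field is bounded, so $Q$ is continuous by (\ref{speed}).

As long as $Q(t)\le L$, we have $\rho_f=\int_{\R^3}f\,dv$ on $[0,t]$, and the constant in (\ref{Pmod}) vanishes by (\ref{data}). So $f$ solves (\ref{V})--(\ref{S}) on $[0,t]$, and Theorem \ref{Qbound} gives $Q(t)<L$. Thus $Q$ never takes the value $L$, and $f$ is a solution on all of $[0,T]$. Since $\rho\in C^{1,\mu}([0,T]\times\bar\Omega)$, for $0<\lambda<\mu$ we have
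\[
\rho\in C([0,T];C^{1,\lambda}(\bar\Omega))\cap C^1([0,T];C^{0,\lambda}(\bar\Omega)),
\]
and (\ref{schauder}) gives the stated regularity of $\phi$.

Any two solutions in $C_0^1(D_T)$ solve the same truncated problem once $L$ is large enough, so they coincide by Proposition \ref{trunc}. In particular the solutions obtained for different values of $T$ agree, and together they define a solution for $0\le t<\infty$.
\end{proof}

\begin{remark}
In the proof of Theorem \ref{Qbound}, convexity and the sign of $h$ serve only to ensure that the characteristics exist and bounce finitely often. The resulting bound for $Q$ is doubly exponential. Arguments of Pfaffelmoser's type give polynomial bounds, but Theorem \ref{main} involves no rate.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADN}S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. I. Comm. Pure Appl. Math. \textbf{12}, 623--727 (1959).

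\bibitem{B}J. Batt, Global symmetric solutions of the initial value problem of stellar dynamics. J. Differential Equations \textbf{25}, 342--364 (1977).

\bibitem{CI}L. Cesbron, M. Iacobelli, Global well-posedness of Vlasov-Poisson-type systems in bounded domains. Anal. PDE \textbf{16}, 2465--2494 (2023).

\bibitem{CK}J. Choi, S. Kim, Neumann functions for second order elliptic systems with measurable coefficients. J. Differential Equations \textbf{254}, 2834--2860 (2013).

\bibitem{GT}D. Gilbarg, N. S. Trudinger, \textit{Elliptic Partial Differential Equations of Second Order}, second edition. Springer, Berlin, 1983.

\bibitem{G94}Y. Guo, Regularity for the Vlasov equations in a half space. Indiana Univ. Math. J. \textbf{43}, 255--320 (1994).

\bibitem{G95}Y. Guo, Singular solutions of the Vlasov-Maxwell system on a half line. Arch. Rational Mech. Anal. \textbf{131}, 241--304 (1995).

\bibitem{G10}Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains. Arch. Ration. Mech. Anal. \textbf{197}, 713--809 (2010).

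\bibitem{H}H. J. Hwang, Regularity for the Vlasov-Poisson system in a convex domain. SIAM J. Math. Anal. \textbf{36}, 121--171 (2004).

\bibitem{HJV}H. J. Hwang, J. Jung, J. J. L. Vel\'azquez, On global existence of classical solutions for the Vlasov-Poisson system in convex bounded domains. Discrete Contin. Dyn. Syst. \textbf{33}, 723--737 (2013).

\bibitem{HV09}H. J. Hwang, J. J. L. Vel\'azquez, On global existence for the Vlasov-Poisson system in a half space. J. Differential Equations \textbf{247}, 1915--1948 (2009).

\bibitem{HV}H. J. Hwang, J. J. L. Vel\'azquez, Global existence for the Vlasov-Poisson system in bounded domains. Arch. Ration. Mech. Anal. \textbf{195}, 763--796 (2010); arXiv:0810.3452.

\bibitem{LP}P.-L. Lions, B. Perthame, Propagation of moments and regularity for the 3-dimensional Vlasov-Poisson system. Invent. Math. \textbf{105}, 415--430 (1991).

\bibitem{LP2}P.-L. Lions, B. Perthame, Lemmes de moments, de moyenne et de dispersion. C. R. Acad. Sci. Paris S\'er. I \textbf{314}, 801--806 (1992).

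\bibitem{Pf}K. Pfaffelmoser, Global classical solutions of the Vlasov-Poisson system in three dimensions for general initial data. J. Differential Equations \textbf{95}, 281--303 (1992).

\bibitem{R}G. Rein, Collisionless kinetic equations from astrophysics: the Vlasov-Poisson system. In \textit{Handbook of Differential Equations: Evolutionary Equations}, Vol. III, 383--476. Elsevier, Amsterdam, 2007.

\bibitem{Sch}J. Schaeffer, Global existence of smooth solutions to the Vlasov-Poisson system in three dimensions. Comm. Partial Differential Equations \textbf{16}, 1313--1335 (1991).

\bibitem{Se}D. Serre, Compensated integrability. Applications to the Vlasov-Poisson equation and other models in mathematical physics. J. Math. Pures Appl. \textbf{127}, 67--88 (2019).

\bibitem{W1}Z. Wang, A critical density estimate for the Vlasov-Poisson system: energy conservation and moment propagation. Preprint, arXiv:2607.26840 (2026).

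\bibitem{W2}Z. Wang, Uniform velocity support for the repulsive Vlasov-Poisson system. Preprint, arXiv:2611.30914 (2026).

\bibitem{Wu}J. Wu, Moment propagation for the Vlasov-Poisson system with gyroscopic forces, velocity diffusion, and specular reflection. Preprint, arXiv:2610.21745 (2026).

\end{thebibliography}
\end{document}
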